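\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[Dimension of Cantor attractors]{A universal bound for the dimension of Cantor attractors of unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove distortion bounds for unimodal maps whose constants do not depend on the order $\ell\ge2$ of the critical point. They imply that one constant $\sigma<1$ bounds the Hausdorff dimension of all Cantor attractors of such maps, solenoidal or wild, for all orders and all combinatorics.
\end{abstract}

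\maketitle

\section{Introduction}

How large can a Cantor attractor of a unimodal map be? Martens [M] proved that it has Lebesgue measure zero. Graczyk and Kozlovski [GK] bounded its Hausdorff dimension away from $1$ when the critical point is quadratic. Li and Shen [LS1] did this for all non-flat critical points, also for multimodal maps, with a bound depending on the number and order of the critical points.

Levin and Przytycki [LP] asked what happens to the dimension as the order $\ell$ grows. For a fixed stationary combinatorics and even $\ell\to\infty$ they showed that its lower limit exceeds $2/3$. They also showed that it stays away from $1$ under an extra hypothesis, which holds when this combinatorics reverses orientation. We show that the upper bound need not depend on the order or on the combinatorics.

Let $\U$ be the class of $C^3$ unimodal maps with a non-flat critical point of any order $\ell\ge2$ and with all periodic orbits repelling.

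\begin{thmA}
There is an absolute constant $\sigma<1$ such that every Cantor attractor of every $f\in\U$ has finite $\sigma$-dimensional Hausdorff measure. In particular its Hausdorff dimension is at most $\sigma$.
\end{thmA}

Together with [LP], this places the supremum of these dimensions strictly between $2/3$ and $1$.

As in [M], the attractor is covered by domains of first entry to nice intervals. For large $\ell$ the Koebe space around such an interval may be of order $1/\ell$, so the usual distortion constants degenerate. Measured at the critical value, however, the space is uniform, and this is so for every nice interval.

\begin{thmB}
There is an absolute constant $\delta>0$ with the following property. If $f\in\U$ has a recurrent critical point and $V$ is a sufficiently small nice interval, then every branch of the first entry map to $V$ extends to a diffeomorphism onto a symmetric interval $V'$ with $|f(V')|\ge(1+\delta)|f(V)|$.
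\end{thmB}

Bounds with constants depending on $\ell$ go back to [M], whose smallest interval argument we adapt. Theorem B leads to the main estimate of the paper. It makes no assumption about attractors.

\begin{thmC}
There is an absolute constant $\sigma<1$ with the following property. If $f\in\U$ has a recurrent critical point, then there is $C_f$ such that
\[
\sum_{i=0}^{n}|f^i(J)|^\sigma\le C_f
\]
for every sufficiently small nice interval $V$ and every entry domain $J$ of $V$, where $n$ is the entry time of $J$.
\end{thmC}

We prove Theorem C by interpolation. At exponent $9/10$, the Schwarzian derivative shows that the sum grows by at most an absolute factor per level. At an exponent slightly above $1$ it decays, because $f$ is injective on a single orbit while it folds the interval. For Theorem A it remains to cover the attractor by boundedly many such orbits. For wild attractors, which exist when $\ell$ is large [BKNS], we do this by counting children, following ideas of Li and Shen [LS2].

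Our $\sigma$ is not optimal, and we treat only unimodal maps. The range $\ell\ge2$ contains all non-flat critical points of $C^2$ maps. The same proof gives one bound $\sigma(\ell_0)<1$ for all $\ell\ge\ell_0$, whenever $\ell_0>1$. We do not prove uniformity as $\ell_0\to1$.

Definitions and the known results (A1)--(A6) that we use are collected in the appendix.

\section{Depth and closest returns}

From now on $f\in\U$ has a recurrent critical point $c$, and $c_i=f^i(c)$. By (A1) we may assume $Sf<0$. A constant is \emph{absolute} if it depends on neither $f$ nor $\ell$. The signs $\lesssim$ and $\asymp$ hide absolute constants, and subscripts indicate further dependence. The meaning of ``small'' may depend on $f$.

Write $f=\Psi(|\Phi|^\ell)$ near $c$. Put $x=\Phi-B\Phi^3$, with $B$ so large that $x$ has negative Schwarzian near $c$. We use $x$ as the coordinate near $c=0$. The function $y=c_1-f$ is even in $x$, and as $x\to0$
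\[
xy'/y\to\ell,\qquad xy''/y'\to\ell-1,\qquad x^2Sy\to-(\ell^2-1)/2 .
\]
Define the \emph{depth} of $x$ by
\[
t(x)=\ell\log(1/|x|).
\]
Fix a nice interval $W$ so small that, near $\overline W$,
\begin{equation}\label{eq:y}
|dy/dt|\asymp y,\qquad |y''/y'|\le 2\ell/|x|,\qquad Sy\le-\ell^2/(4x^2).
\end{equation}
An iterate $g$ from $W$ to $W$ consists of $y$ followed by a map with negative Schwarzian. Hence
\begin{equation}\label{eq:S}
Sg(x)\le-\ell^2/(4x^2).
\end{equation}
Its derivative in the depth coordinate has modulus
\[
\|Dg(x)\|=|Dg(x)|\,|x|/|g(x)| .
\]
An interval at $x$ of depth length $r\le\ell$ has length $\asymp r|x|/\ell$. So on bounded ranges of depth, on one side of $c$, the Koebe principle gives constants independent of $\ell$.

Let $V(s)=\{t>s\}$, with $c$ included. For $V=V(s)$ put $V^r=V(s-r)$. A point, or its depth $s$, is \emph{nice} if $V(s)$ is nice. The points $\pm x$ have the same future and all periodic orbits repel. This gives the following principle.
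\begin{itemize}
\item[(P)] If $|g(x)|=|x|$ for an iterate $g$, then $|Dg(x)|>1$. No iterate maps a compact interval $I\subset W$ monotonically into $I$ or into $-I$.
\end{itemize}

If $x\in W$ is not nice, let $N(x)$ be the first point of its orbit that is closer to $c$ than $x$. A \emph{gap} is a component of the set of non-nice points of $W\setminus\{c\}$. The next lemma is essentially due to Guckenheimer [G].

\begin{lemma}\label{gap}
Let $D=(q,p)$, $0<q<p$, be a gap. On $D$ the map $N$ is a single iterate $f^n$, and it is the first return map to $(-p,p)$. It maps $D$ diffeomorphically onto $(-q,p)$ or $(-p,q)$, with $|f^n(p)|=p$ and $|f^n(q)|=q$. Moreover $\|DN\|\ge|DN|>1$.
\end{lemma}

\begin{proof}
Let $N(x_0)=f^n(x_0)$ for some $x_0\in D$. Consider the open set of $x\in D$ with $|f^n(x)|<x$ and $f^j(x)\notin[-x,x]$ for $0<j<n$. It contains $x_0$. A boundary point inside $D$ would return to itself or to its mirror image before coming closer to $c$, so it would be nice. Thus this set is $D$. Since $p$ and $q$ are nice, $|f^n(p)|=p$ and $|f^n(q)|=q$.

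The map $f^n$ is monotone on $D$, so by (P) the two endpoints go to opposite sides of $c$. By (P) and the minimum principle, $|Df^n|>1$ on $D$. Finally, if $|f^j(x)|<p$ with $0<j<n$, then $f^j(x)\in\pm D$ and this point comes closer to $c$ after $n-j<n$ steps. That is impossible.
\end{proof}

On $W$, the first entry map to a nice interval is a composition of branches of $N$. It therefore expands both length and depth length.

\section{Uniform real bounds}

By \eqref{eq:y}, Theorem B follows from the next statement.

\begin{theorem}\label{ext}
There is an absolute $\delta\in(0,1)$ such that every branch of the first entry map to a small nice interval $V$ extends to a diffeomorphism onto $V^\delta$.
\end{theorem}

Write $M_j=f^j(V)$. The first step is a version of [M, Proposition 3.5].

\begin{lemma}\label{small}
There is an absolute $\delta_1>0$ with the following property. Suppose that $M_j\cap V=\emptyset$ for $0<j<k$, and that $M_k$ lies in one half of $V^+=V^{\delta_1}$. Then $f^{k-1}|M_1$ has a monotone extension whose image reaches the outer end of that half.
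\end{lemma}

\begin{proof}
For $j\le k$ let $H_j\supset M_1$ be the maximal interval on which $f^{j-1}$ is monotone. An endpoint of $f^{j-1}(H_j)$ is either in $\{0,1\}$ or is a point $c_i$, $0<i<j$, such that $f^i$ is monotone on the convex hull of $c$ and $M_{j-i}$. In the second case half of $V$ lies between $c$ and $M_{j-i}$, so $M_i$ lies between $c_i$ and $M_j$.

Let $M_m$ be the shortest of $M_1,\dots,M_k$. As $V$ is small, $f^{m-1}(H_m)$ extends $M_m$ by at least $|M_m|$ on both sides. By Koebe and \eqref{eq:y} there is an absolute $\delta_1$ such that $f(V^+)\subset H_m$ and $f^m(V^+\setminus V)$ is shorter than $M_m$.

Suppose that the outer end of $f^{k-1}(H_k)$ is a point $c_j\in V^+$. Put $i=k-j$ and $a=|c_j|$. Then $M_j\subset V^+\setminus V$, so $M_{m+j}$ is shorter than $M_m$. This forces $m+j>k$, that is, $i<m$. Hence $f^i$ is monotone on $[0,a]$ and omits the value $c$ there.

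The map $f^j$ sends the hull of $c$ and $M_i$ monotonically into one half of $[-a,a]$. By (P), $c_i\in(-a,a)$. But then $f^i$ maps $[0,a]$ monotonically onto $[c_i,c_k]$, which lies in one half of $[-a,a]$. This contradicts (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $V=V(s)=(-a,a)$ and let $\delta$ be much smaller than $\delta_1$. Suppose that some branch does not extend. Pull $V^\delta$ back along it until the pullback first contains $c$. We obtain an entry domain $J$, of time $k\ge1$, with the following property. The map $f^k$ is monotone on the hull $I$ of $c$ and $J$, and sends $I\setminus J$ into the collar $V^\delta\setminus V$. In particular $M_k$ lies in the collar. By (A4), $I$ and its first $k$ images are short.

\emph{Case 1: $M_j\cap V=\emptyset$ for $0<j<k$.} On $I\setminus J$, which contains half of $V$, the function $|f^k|$ decreases from $|c_k|$ to $a$. So $|f^k(x_*)|=|x_*|$ at some $x_*\in I\setminus J$ in the collar. The monotone branch of $f^{k-1}$ at $f(I)$ covers $V$, and by Lemma \ref{small} it reaches $\partial V^+$ on the side of $M_k$. So it has bounded distortion on $f(I\setminus J)\supset M_1$, and its derivative there is $\lesssim\delta a/(\ell|M_1|)$. Also $|y'(x_*)|\lesssim\ell|M_1|/a$. Thus $|Df^k(x_*)|\lesssim\delta$, which contradicts (P).

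\emph{Case 2: there is a first $q<k$ such that $M_q$ meets $V$.} Put $g=f^q$ and $h=f^{k-q}$. On $I$ the map $g$ is monotone and omits $c$. Since $V$ is nice, $c_q\in V$ and $|g(x)|$ increases with $|x|$. By (P),
\begin{equation}\label{eq:out}
|g(x)|>|x|\qquad\text{on }I .
\end{equation}
Now $h$ maps $g(J)$ onto $V$, and it maps the interval between $c_q$ and $g(J)$ into the collar. As in Case 1, this interval contains a point $x_*$ of the collar with $|h(x_*)|=|x_*|$. We have $|Dh|>1$ at $x_*$ and on $g(J)$, hence also in between. So $x_*$ is no farther from $g(J)$ than from $V$. It follows that $M_q$ lies in one half of $\overline{V^{2\delta}}$.

By Lemma \ref{small}, the monotone branch of $f^{q-1}$ at $M_1$ reaches $\partial V^+$ on this side. It also covers $V$, since $q$ is the return time of $c$.

By \eqref{eq:out}, $J$ or $-J$ lies between $c_q$ and $g(J)$. So $h(J)$ lies in the collar, while $g(h(J))=V$. Hence $g$ is not monotone on a half of $V^\delta$: otherwise $|g|\ge|g(a)|\ge a$ on the collar. Therefore the interval from $g(a)$ to $\partial V^+$ has a preimage of length $\lesssim\delta|M_1|$ under our branch of $f^{q-1}$. By Koebe, the same holds for the interval from $g(a)$ to the point of depth $s+\delta_1/2$ on the same side. Thus $g$ maps a point of $V$ of depth $s+O(\delta)$ to depth $s+\delta_1/2$. For small $\delta$ this contradicts \eqref{eq:out}.
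\end{proof}

\begin{corollary}\label{cor}
Let $V=V(s)$ be a small nice interval with first return map $R$.
\begin{enumerate}
\item[1)] Let $x,x'$ lie on one side of $c$ in the same return domain, and let $R(x),R(x')$ lie on one side of $c$. If all four points have depth at most $s+L$, then
\[
\Bigl|\log\frac{\|DR(x)\|}{\|DR(x')\|}\Bigr|\lesssim_L|t(x)-t(x')|+|t(Rx)-t(Rx')| .
\]
\item[2)] If $t(x)\le s+L$, then $\|DR(x)\|\gtrsim_L1$.
\item[3)] On $V$ we have $\|DN\|\ge\lambda$, with $\lambda>1$ absolute. The gain $t(Nx)-t(x)$ is bounded in terms of $\|DN(x)\|$ alone.
\item[4)] Let $z$ have depth $s+\Delta$, $\Delta>0$. Let $x_1,\dots,x_m\in W\setminus V$ be distinct points of one orbit, with first entry $f^{n_i}(x_i)=z$ to $V$. Then
\[
\sum_i\|Df^{n_i}(x_i)\|^{-2}\lesssim(\delta+\Delta)^{-2}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
A branch $R=f^n$ consists of $y$ followed by a diffeomorphism $f^{n-1}$ onto $V^\delta$. So 1) follows from Koebe and \eqref{eq:y}.

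For 2), let $I$ be the interval of depth radius $r=\delta/2$ around $R(x)$. By Koebe, its pullback under $f^{n-1}$ extends by $\gtrsim r\,y(x)/\|DR(x)\|$ on both sides of $f(x)$. If $\|DR(x)\|$ were too small in terms of $L$, this pullback would contain $f(V^\delta)$. Then $f^n$ would map half of $\overline{V^\delta}$ monotonically into $I$, contrary to (P).

Let $\Gamma=t(Nx)-t(x)$. By Lemma \ref{gap}, $N$ is a first return map. Repeat the last argument with $r=\min(\Gamma,\ell)/2$, and with $(-|x|,|x|)$ in place of $V^\delta$. It gives $\|DN(x)\|\gtrsim\min(\Gamma,\ell)$. Also $\|DN(x)\|\ge e^{\Gamma/\ell}$, because $|DN|>1$. These two bounds give the second part of 3).

For the first part it suffices, by the minimum principle, to bound the multiplier $\mu$ at an endpoint $p$ of a gap. Let $G=\pm f^n$ be the branch of $N$, with the sign chosen so that $G(p)=p$, and suppose $\mu\le2$. Use the coordinate $\xi=\ell(x-p)/p$. By Theorem \ref{ext} and Koebe, $G^2$ is increasing on $[-r,r]$ for an absolute $r$. By \eqref{eq:S}, $u=(DG^2)^{-1/2}$ satisfies $u''\gtrsim u$ there. So on one side of $0$ we have $u\ge\mu^{-1}(1+\xi^2/C)$, with $C$ absolute. If $\mu$ were too close to $1$, then $G^2$ would map that half of $[-r,r]$ into itself, contrary to (P).

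For 4), let $I$ be the interval with centre $z$ and radius $r=|z|(\delta+\Delta)/(2\ell)$. The concentric interval of radius $2r$ lies in $V^\delta$. Let $\psi_i:V^\delta\to W$ be the inverse branch with $\psi_i(z)=x_i$, and let $x_m$ be the earliest point. The chain rule and \eqref{eq:S} give
\[
S\psi_m\ge\tfrac14\sum_i(\ell\,D\psi_i/\psi_i)^2 .
\]
The function $u=|D\psi_m|^{-1/2}$ is positive and concave, so $\int_IS\psi_m=-2\int_Iu''/u\lesssim1/r$. By Cauchy--Schwarz, the squares of the depth lengths of the intervals $\psi_i(I)$ have a bounded sum. In particular $|\psi_i|\asymp|x_i|$ on $I$. By Koebe, the $i$th depth length is therefore $\asymp(\delta+\Delta)/\|Df^{n_i}(x_i)\|$.
\end{proof}

\section{Summability along orbits}

In this section we prove Theorem C. Let $\beta\le\delta/10$ be a small absolute constant, to be fixed in Lemma \ref{annulus}. Fix a large nice depth $s_0$, and let $V=V(s)$ be a much smaller nice interval.

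We interpolate nice depths $s_0<s_1<\cdots$ ending at $s$. Let $s_{n+1}$ be the largest nice depth in $(s_n,\min(s_n+\beta,s)]$. If there is none, let it be the next nice depth after $s_n$. Each \emph{annulus} $A_n=V(s_n)\setminus V(s_{n+1})$ is then either \emph{thin}, of depth length at most $\beta$, or a pair of gaps with their inner endpoints. Moreover
\begin{equation}\label{eq:two}
s_{n+2}>s_n+\beta .
\end{equation}
After discarding at most six initial depths and renumbering, we may assume that the number of annuli is a multiple of $7$. Put $V_k=V(s_{7k})$ and call $V_k\setminus V_{k+1}$ a \emph{block}. An orbit \emph{stops} in an annulus or block $V'\setminus V''$ if its first point in $V'$ is not in $V''$.

Fix $z\in V$ of depth at most $s+1$. Let $z=z_0,z_1,\dots,z_n\in J$ be its backward orbit to the entry domain $J$, and put
\[
X_i=|z|/|Df^i(z_i)| .
\]
Here the original coordinate of $[0,1]$ is used at $z_i$. Let $b_i$ be the number of blocks in which the orbit of $z_i$ stops. By Theorem \ref{ext} and Koebe, $|f^{n-i}(J)|\lesssim_fX_i$.

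\begin{proposition}\label{below}
There is an absolute $C_1>0$ such that $\sum_iX_i^{9/10}e^{-C_1b_i}\lesssim_f1$.
\end{proposition}

\begin{proposition}\label{above}
For every $K\ge1$ there is $\eps\in(0,1]$, depending only on $K$, such that $\sum_iX_i^{1+\eps}e^{K\eps b_i}\lesssim_{f,K}1$.
\end{proposition}

\begin{proof}[Proof of Theorem C]
We may assume $C_1\ge1$. Take $K=20C_1$ and define $\theta\in(0,1)$ by $\theta C_1=(1-\theta)K\eps$. H\"older's inequality with weights $\theta$ and $1-\theta$ cancels the factors containing $b_i$. It gives $\sum X_i^\sigma\lesssim_f1$, where
\[
\sigma=\tfrac9{10}\theta+(1+\eps)(1-\theta)=1-\eps(1-\theta)<1 .\qedhere
\]
\end{proof}

We first estimate the contribution of one annulus.

\begin{lemma}\label{annulus}
Let $R$ be the first return map to $V(s_n)$ and let $x_0$ have depth $s_{n+1}+\Delta$, $\Delta>0$. Let $x_1,\dots,x_r\in A_n$ satisfy $R(x_j)=x_{j-1}$, and put $w_j=\|DR^j(x_j)\|^{-1}$. Then
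\[
\sum_{j\ge1}w_j^{3/4}\lesssim(\delta+\Delta)^{-3/4}.
\]
\end{lemma}

\begin{proof}
Put $w_0=(\delta+\Delta)^{-1}$. Corollary \ref{cor}(4) gives $w_1\lesssim w_0$. If $A_n$ is a pair of gaps, then $R=N$ on it and $w_{j+1}\le w_j/\lambda$, which proves the lemma. So let $A_n$ be thin. We identify $\pm x$ and write $\tau=t-s_n$ and $\tau_j=\tau(x_j)$. The implied constants below do not depend on $\beta$.

Suppose that $x$ lies in an interval of depth length $l\le1$ which $R$ maps diffeomorphically over the interval from $R(x)$, through $c$, to $\partial V(s_n)$. Apply Koebe to the subinterval of length $|Rx|(\delta+\tau(Rx))/(4\ell)$ next to $R(x)$. It gives
\begin{equation}\label{eq:fast}
\|DR(x)\|\gtrsim(\delta+\tau(Rx))/l .
\end{equation}

At most one return domain $B$ meets $A_n$ and extends beyond $\tau=2\beta$. If it exists, let $\tau_*$ be its outer end. From $\tau_*$ up to the first preimage of $c$, if any, $R$ acts on $\tau$ by an increasing map $G$ with $G(\tau_*)=0$. For $j\ge2$, call the step $x_j\mapsto x_{j-1}$ \emph{slow} if $x_j$ is in this part of $B$. For every other step with $j\ge2$, \eqref{eq:fast} applies with $l\le2\beta$ and gives $w_j\lesssim\beta w_{j-1}$.

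Cut the sequence into maximal strings $x_a,\dots,x_{a+k}$, $k\ge0$, joined by slow steps. We claim that
\begin{equation}\label{eq:string}
\sum_{i=0}^kw_{a+i}^{3/4}\lesssim w_{a-1}^{3/4},\qquad
w_{a+k}\lesssim\begin{cases}w_0&\text{if }a=1,\\ \beta w_{a-1}&\text{if }a>1.\end{cases}
\end{equation}
Once $\beta$ is fixed small enough, the lemma follows by summing a geometric series.

A string is an orbit of $G$, so it is monotone. If it moves towards $c$, its steps are steps of $N$. Then $w_{a+i}\le\lambda^{-i}w_a$ and \eqref{eq:string} follows.

Suppose that it moves away from $c$, with $k\ge1$. Then $\tau_a<\tau_*$, since otherwise the step from $x_a$ would also be slow. So the return domain of $x_a$ lies in $0<\tau<\tau_*$, and \eqref{eq:fast} gives $w_a\lesssim\tau_*w_{a-1}$. Put $d_i=\tau_{a+i}-\tau_{a+i-1}$ and $\gamma=G'(\tau_{a+1})$. By Corollary \ref{cor}(1,2), $\gamma\gtrsim1$ and $\tau_a\lesssim\gamma(\tau_{a+1}-\tau_*)$. Therefore
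\[
\tau_*=\tau_a+(\tau_*-\tau_a)\lesssim\gamma d_1 .
\]
Since $\sum d_i\le\beta$, Corollary \ref{cor}(1) also gives $(G^{i-1})'(\tau_{a+i})\asymp d_1/d_i$. Hence, for $i\ge1$,
\[
w_{a+i}\asymp w_a\,d_i/(\gamma d_1)\lesssim d_i\,w_{a-1}.
\]

It remains to show that $\sum d_i^{3/4}\lesssim1$. This is an estimate of the type of Yoccoz's lemma, see [FM]. Use the coordinate $\ell(1-|x|e^{s_n/\ell})$, which is comparable to $\tau$. In it $SG\le-1/4$. By the minimum principle $G-\mathrm{id}$ has at most three laps on the hull of the string, and it has constant sign there. Within one lap, the set where $d\le|G-\mathrm{id}|\le2d$ is an interval, of length $l$ say.

If $l/d$ is large, the mean value theorem gives three points of this interval, at least $l/5$ apart, where $|G'-1|\le5d/l$. The function $u=(G')^{-1/2}$ satisfies $u''\ge u/8$, so comparing its values at these points gives $l^2\lesssim d/l$. Thus $l\lesssim d^{1/3}$ in any case. So $\lesssim d^{-2/3}$ of the $d_i$ are comparable to $d$. Summing over dyadic $d$ finishes the proof.
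\end{proof}

\begin{proof}[Proof of Proposition \ref{below}]
Let $x$ and $x'$ be points of the backward orbit, with $x\in A_n$. Call $x$ a \emph{predecessor} of $x'$ if $x'$ is the first entry of $x$ to $V(s_{n+1})$. Give it the weight $w=\|Df^m(x)\|^{-1}$, where $f^m(x)=x'$.

Fix $x'$ and $j\ge0$. Consider the predecessors from those annuli $A_n$ for which $\delta+t(x')-s_{n+1}$ lies in $[2^j\delta,2^{j+1}\delta)$. By \eqref{eq:two} there are $\lesssim2^j$ such annuli, so Lemma \ref{annulus} gives $\sum w^{3/4}\lesssim2^{j/4}$. Corollary \ref{cor}(4), applied to the smallest of the intervals $V(s_{n+1})$, gives $\sum w^2\lesssim4^{-j}$. Hence
\[
\sum w^{9/10}\le\Bigl(\sum w^{3/4}\Bigr)^{22/25}\Bigl(\sum w^2\Bigr)^{3/25}\lesssim2^{-j/50}.
\]
So all predecessors of $x'$ together satisfy $\sum w^{9/10}\le C_0$, with $C_0\ge1$ absolute.

A point $z_i\in V(s_0)$ whose orbit stops in exactly $d$ annuli is joined to $z$ by $d$ predecessor steps. These points therefore satisfy $\sum\|Df^i(z_i)\|^{-9/10}\le C_0^d$. Attach every point outside $V(s_0)$ to its first entry to $V(s_0)$. By (A3) this multiplies the sum by at most a constant depending on $f$. Since $d\le7b_i$, we can take $C_1=7\log(2C_0)$.
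\end{proof}

\begin{proof}[Proof of Proposition \ref{above}]
For $z\in V_k$ put
\[
\rho_k(z)=\max\sum_{i\ge0}X_i^{1+\eps}e^{K\eps b_i}.
\]
The maximum is over all backward orbits $z_0=z,z_1,\dots$ of at most $n$ steps with $z_i\notin V_k$ for $i\ge1$. Only blocks outside $V_k$ are counted in $b_i$. These orbits are given by finitely many inverse branches, on each of which $b_i$ is constant. All the branches extend to $V_k^\delta$. By (A2), $\rho_k(z)/|z|^{1+\eps}$ is convex, and:
\begin{itemize}
\item[(i)] $\rho_k(z)+\rho_k(-z)$ does not increase with the depth;
\item[(ii)] on each side of $c$, the values of $\rho_k$ at depths at most $s_{7k}+L$ agree up to a factor depending only on $L$.
\end{itemize}
Let $\mu_k=\rho_k\,|dt|$, a measure on $V_k$. By (A3), $\mu_0(V_0)\lesssim_f1$. By (ii), it suffices to show that $\mu_{k+1}(V_{k+1})\le\mu_k(V_k)$.

For each $z\in V_{k+1}$ choose, measurably, a maximizing orbit. Let $x_1,x_2,\dots$ be its points in the block $A=V_k\setminus V_{k+1}$, and let $F\subset A$ be the set of all points obtained in this way. For $x\in F$ put $w(x)=\|Df^m(x)\|^{-1}\le1$, where $m$ is the entry time of $x$ to $V_{k+1}$. Cutting the orbit at the points $x_j$ gives
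\[
\rho_{k+1}(z)\le\rho_k(z)+e^{K\eps}\sum_j\rho_k(x_j)\,w(x_j)^{1+\eps}.
\]
Each point of $F$ arises from exactly one pair $(z,j)$. Changing variables, we get
\[
\mu_{k+1}(V_{k+1})\le\mu_k(V_{k+1})+\int_Fe^{K\eps}w^\eps\,d\mu_k .
\]
The next lemma completes the proof.
\end{proof}

\begin{lemma}\label{loss}
For every $K\ge1$ there is $\eps\in(0,1]$, depending only on $K$, such that $\int_Fe^{K\eps}w^\eps\,d\mu_k\le\mu_k(A)$.
\end{lemma}

\begin{proof}
We use only (i), (ii) and the following consequence of choosing one backward orbit for each $z$. If $U$ is nice and $V_{k+1}\subset U\subset V_k$, then its first return map $R_U$ sends $F\cap U$ injectively into $F\cup V_{k+1}$. In particular $F\cap(-F)=\emptyset$.

Let $\nu$ be $\mu_k|A$ normalized to mass one, and let $h=\log(1/w)$. We shall find $M\ge16K$ and $\eta\in(0,1/4]$, depending only on $K$, such that
\begin{equation}\label{eq:alt}
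\nu(A\setminus F)\ge\eta\qquad\text{or}\qquad\int_F\min(h,M)\,d\nu\ge4K .
\end{equation}
This suffices. Indeed, for $\eps\le\min(1/M,\eta/(2K))$ we have
\[
e^{K\eps}w^\eps\le1+2K\eps-\tfrac\eps2\min(h,M),
\]
and either alternative makes the integral over $F$ at most $1$. Suppose that both alternatives fail.

\emph{Step 1: the depth length of $A$ is $\lesssim_K1$.} By (i), the outer half of $A$, in depth, has $\nu$-measure at least $1/2$. So it contains a point of $F$ with $h\le16K$. By Corollary \ref{cor}(3), this point enters $V_{k+1}$ after boundedly many steps of $N$, each with a bounded gain in depth.

\emph{Step 2: good points.} One side $\Sigma$ of $A$, say the positive one, has $\nu(\Sigma)\ge1/2$. By (ii), $\nu\gtrsim_K|dt|$ on $\Sigma$. Writing $|\cdot|_t$ for depth length, we get
\begin{equation}\label{eq:full}
|F\cap(-\Sigma)|_t\le|\Sigma\setminus F|_t\lesssim_K\eta .
\end{equation}
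Call $x\in F\cap\Sigma$ \emph{good} if $h(x)\le M$. Fix $M=M(K)$ so large that the other points of $F\cap\Sigma$ have depth length at most $\beta/4$. If $\eta$ is small, then by \eqref{eq:two} any two consecutive annuli of the block contain good points of depth length at least $\beta/2$. A good point satisfies $\|DN(x)\|\le e^M$, and by Corollary \ref{cor}(4) it enters $V_{k+1}$ at depth $s_{7k}+O_K(1)$.

\emph{Step 3: if $x$ is good and lies in the first five annuli, then $N(x)>0$.} Suppose not. The gap $D$ of $x$ has an endpoint $q$ which the branch of $N$ maps to $-q$. Consider the points of $D$ that are mapped to negative points of depth between $t(q)$ and $t(q)+\beta$. By Corollary \ref{cor}(1), $\|DN\|\lesssim_K1$ on them, so they have depth length $\gtrsim_K1$. Their images lie in $-\Sigma$, since the block has two more annuli. Those that belong to $F$ are mapped into $F\cap(-\Sigma)$, and $N$ expands. For small $\eta$ this contradicts \eqref{eq:full}.

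\emph{Step 4: two branches with overlapping images.} Take a good point in the first two annuli. By Step 3 and Corollary \ref{cor}(1), its gap has an endpoint $p>0$ which is fixed by the branch $f^m$ of $N$, with multiplier $\lesssim_K1$. If $p$ is the outer endpoint, let $D$ be this gap. If it is the inner endpoint, then $f^m$ reverses orientation at $p$. In that case $p$ is the outer endpoint of a gap $D$ on which $N=f^{2m}$.

In both cases $D$ lies in the first three annuli. For $U=(-p,p)$, the map $R_U|D=N|D$ covers $(0,p)$ and has multiplier $\lesssim_K1$ at $p$. By Corollary \ref{cor}(1), $\|DR_U\|\lesssim_K1$ at every point of $D$ whose image is positive and has depth $s_{7k}+O_K(1)$.

Now let $E\subset U\setminus D$ be the set of good points in the fourth and fifth annuli, and let $x\in E$. If $R_U(x)<0$, then $R_U(x)\in F\cap(-\Sigma)$. For otherwise $R_U(x)\in V_{k+1}$, so $R_U(x)=N(x)$, contrary to Step 3. If $R_U(x)>0$, then $R_U(x)$ has a second preimage in $D$. By injectivity this preimage lies in $\Sigma\setminus F$.

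By \eqref{eq:full} and the derivative bound on $D$, we conclude that $|R_U(E)|_t\lesssim_K\eta$. But $R_U$ is injective on $E$, and $\|DR_U\|\gtrsim_K1$ there by Corollary \ref{cor}(2). So $\beta/2\le|E|_t\lesssim_K\eta$. This is false for small $\eta$, which proves \eqref{eq:alt}.
\end{proof}

\section{The dimension of Cantor attractors}

Let $\Lambda$ be a Cantor attractor of $f$. By (A5), $\Lambda=\omega(c)$ is minimal and contains $c$. So, for a nice interval $V$, the number $\kappa(V)$ of return domains meeting $\Lambda$ is finite. In this section constants may depend on $f$.

\begin{proposition}\label{few}
There are arbitrarily small nice intervals $V$ for which $\kappa(V)$ stays bounded.
\end{proposition}

\begin{proof}[Proof of Theorem A]
Let $V$ be as in Proposition \ref{few}. For each return domain $B$ meeting $\Lambda$, let $J_B$ be the entry domain containing $f(B)$. Every point of $\Lambda$ lies in an entry domain, and this domain is visited by the critical orbit. Going back to the preceding visit to $V$, we see that it is one of the intervals $f^i(J_B)$, with $i$ at most the entry time.

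By Theorem C the $\sigma$th powers of the lengths of these intervals have sum at most $\kappa(V)C_f$. By (A4) their maximal length tends to $0$ with $|V|$. Hence $\Lambda$ has finite $\sigma$-dimensional measure.
\end{proof}

The proof of the proposition uses the principle, found in [LS2], that many children force small return domains.

\begin{proof}[Proof of Proposition \ref{few}]
If $f$ is infinitely renormalizable, take the interiors of restrictive intervals, for which $\kappa=1$. Assume that it is not, and suppose that $\kappa(V)\to\infty$ as $|V|\to0$.

For $J\subset V$ let $[J,V]=|J||V|/(|L||L'|)$, where $L,L'$ are the components of $V\setminus J$. Diffeomorphic pullback does not increase this cross-ratio. Let $\eps(V)$ be the supremum of $[B,V]$ over all return domains $B$.

A \emph{child} of $V$ is a component $T\ni c$ of some $f^{-m}(V)$, $m\geq1$, such that $f^{m-1}$ maps a neighbourhood of $f(T)$ diffeomorphically onto $V$. It is nice, and it lies in the central domain $U$ of $V$. By non-flatness, if $[J,V]$ is bounded, then every component $J'$ of $(f^m|T)^{-1}(J)$ satisfies
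\begin{equation}\label{eq:root}
[J',T]\le C[J,V]^{1/\ell}.
\end{equation}

We claim that, if $[U,V]$ is bounded, then
\begin{equation}\label{eq:child}
\eps(T)\le C(|T|/|V|)^{1/\ell}.
\end{equation}
No point of $T$ returns to $T$ before time $m$. So $f^m$ maps each return domain of $T$ into an entry domain $J\subset V$ of $T$. If $J\subset U$, then $|J|\le|T|$ by Lemma \ref{gap}, and so $[J,V]\le C|T|/|V|$. Every other $J$ is a pullback of such an interval by non-central return branches of $V$, so it satisfies the same bound. Now \eqref{eq:root} gives \eqref{eq:child}.

List the non-central return domains meeting $\Lambda$ in the order in which the critical orbit first visits them. Pull each one back to $c$ along its first visit. This gives children $T_1\supset\dots\supset T_{\kappa(V)-1}$, with increasing times $m_j$. The set $f^{m_j}(T_{j+1})$ lies in a return domain of $V$. If $\eps(V)$ is bounded, \eqref{eq:root} therefore gives
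\begin{equation}\label{eq:nest}
|T_{j+1}|/|T_j|\le\min\bigl(\theta,\,C\eps(V)^{1/\ell}\bigr)\qquad\text{with }\theta<1 .
\end{equation}

By (A6) and \eqref{eq:child}, there are arbitrarily small nice intervals $Y_0$ with $\eps(Y_0)$ bounded. Let $Y_{j+1}$ be the last child of $Y_j$ in the list above. If $Y_0$ is small, all the numbers $\kappa(Y_j)$ are large. Then \eqref{eq:child} and \eqref{eq:nest} show that $\eps(Y_1)$ is as small as we wish, and that $\eps(Y_{j+1})\le\eps(Y_j)/2$ for $j\ge1$.

Almost every point of $Y_j$ lies in a return domain. Pull these domains back to the child $Y_{j+1}$. All the resulting intervals are diffeomorphic pullbacks of $Y_j$, with at most three exceptions: the one containing $c$, and the preimages of the central domain. By \eqref{eq:root} each exception has cross-ratio at most $C\eps(Y_j)^{1/\ell}$ in $Y_{j+1}$. Hence every diffeomorphic pullback of $Y_{j+1}$ is filled by diffeomorphic pullbacks of $Y_j$, up to a fraction $3C\eps(Y_j)^{1/\ell}$. We may assume that these fractions have sum at most $1/2$. Then at least half of each $Y_j$, $j\ge1$, is filled by disjoint diffeomorphic pullbacks of $Y_1$.

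Choose a closed interval $I$, disjoint from $\Lambda$, in the central domain $U_1$ of $Y_1$. Almost every point of $Y_1$ lies in an entry domain of $U_1$, and the corresponding branch extends diffeomorphically onto $Y_1$. By Koebe, a fraction of $Y_j$ bounded below independently of $j$ consists of points that visit $I$.

On the other hand, the set $\Omega$ of points that never visit $I$ is forward invariant. It has positive measure, because $\Lambda$ is an attractor. Take a density point of $\Omega$ whose orbit accumulates on $c$. Its entry domains to the intervals $Y_j$ shrink to it, by (A4). They are mapped onto $Y_j$ with bounded distortion, by Theorem \ref{ext}. So the density of $\Omega$ in $Y_j$ tends to $1$, a contradiction.
\end{proof}

\section*{Appendix: Notions and results used}

The class $\U$ consists of the maps $f:[0,1]\to[0,1]$ with the following properties.
\begin{itemize}
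\item $f(0)=f(1)=0$, and $f$ is $C^3$ with $f'\ne0$ away from one point $c$.
\item Near $c$ we have $f=\Psi(|\Phi|^\ell)$, where $\ell\ge2$ and $\Phi,\Psi$ are local $C^3$ diffeomorphisms with $\Phi(c)=0$.
\item All periodic orbits are hyperbolic repelling.
\end{itemize}
For $S$-unimodal maps the last condition does not restrict Theorem A. If such a map has a Cantor attractor, non-repelling orbits can occur only outside $[c_2,c_1]$, and there $f$ may be modified.

A \emph{Cantor attractor} is a Cantor set which equals $\omega(x)$ for a set of $x$ of positive Lebesgue measure. It is \emph{solenoidal} if $f$ is infinitely renormalizable, and \emph{wild} otherwise.

An open interval $V\ni c$ is \emph{symmetric} if $f(\partial V)$ is one point. It is \emph{nice} if, moreover, the orbit of $\partial V$ avoids $V$. Arbitrarily small nice intervals exist, and any two pullbacks of a nice interval are nested or disjoint. The components of $\bigcup_{n\ge0}f^{-n}(V)$ are the \emph{entry domains}; they include $V$. Each is mapped diffeomorphically onto $V$ at its entry time. The components of the domain of the first return map are the \emph{return domains}. The one containing $c$ is \emph{central}, and the others are mapped diffeomorphically onto $V$. See [M, Section 2].

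We use the following results for $f\in\U$.
\begin{itemize}
\item[(A1)] $f$ is conjugate, by an analytic diffeomorphism, to a map with negative Schwarzian derivative [GSS].
\item[(A2)] If $g$ is a diffeomorphism with $Sg<0$, then $u=|Dg|^{-1/2}$ satisfies $u''=-\frac12(Sg)u$ and is convex. The corresponding function for $g^{-1}$ is concave. This gives the minimum principle, the Koebe principle and the contraction of cross-ratios by $g^{-1}$ [MS].
\item[(A3)] Orbit segments avoiding a fixed neighbourhood of $c$ are uniformly exponentially expanding. Almost every orbit accumulates on $c$ [MS, Chapter III].
\item[(A4)] Diffeomorphic pullbacks of an interval are uniformly short when that interval is short [MS, Chapter IV].
\item[(A5)] A Cantor attractor equals $\omega(c)$, contains $c$ and is minimal [BL].
\item[(A6)] If $c$ is recurrent and $f$ is only finitely renormalizable, there are arbitrarily small nice intervals $V$ whose central domains $U$ have $[U,V]$ bounded [M, Theorem 3.4].
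\end{itemize}

\end{document}
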